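\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\NN}{\mathbb N}\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}\newcommand{\cT}{\mathcal T}
\newcommand{\ee}{\mathrm e}\newcommand{\ii}{\mathrm i}\newcommand{\dd}{\,\mathrm d}
\newcommand{\var}{\operatorname{Var}}\newcommand{\vare}{\varepsilon}
\newcommand{\bn}{{\bar n}}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\begin{center}
{\bfseries\Large Local limit theorems for critical multi-type\\[2mm]
Galton-Watson processes with and without immigration}
\end{center}
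\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand{\thefootnote}{}
\footnote{\textit{2020 Mathematics Subject Classifications\/}: 60J80, 60F05.}
\footnote{\textit{Key words and phrases\/}: multi-type Galton-Watson process, immigration,
critical, decomposable, local limit theorem, matrix normalization.}

\begin{abstract}
A local limit theorem in total variation is proved for every critical multi-type Galton-Watson
process with immigration that has finite offspring variances and finite immigration means.
The offspring mean matrix may be reducible or periodic. For degenerate offspring laws the theorem
holds conditionally on the input received by the growing types. The normalization is by matrices,
and the limit is an absolutely continuous law given by scalar Riccati equations.
Pointwise versions are proved as well. In particular, the local limit theorem of Kesten, Ney and
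Spitzer (1966) is extended to primitive processes with $p$ types. Finite second moments suffice for
it if and only if $p\le5$, and for its analogue with immigration if and only if $p\le3$.
For larger $p$ we find the optimal tail exponents.
\end{abstract}

\section{Introduction}

For critical branching processes with one type, the asymptotic theory describes the individual
probabilities $\PP(X_n=x)$. For processes with several types it describes weak limits of the
population vector, scaled coordinate by coordinate. These limits are often concentrated on a proper
subspace, so they do not determine even the order of $\PP(X_n=x)$.
In this paper we find the normalization that resolves the fluctuations in all directions, identify
the limit law, and prove the corresponding local limit theorem for an arbitrary critical offspring
mean matrix (see Section \ref{S3}). We first review the earlier results, beginning with weak limits.

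Wei and Winnicki \cite{WW} proved that a scaled critical single-type process with immigration
converges to a squared Bessel process. Isp\'any and Pap \cite{IP} and Danka and Pap \cite{DP}
extended this to primitive and to irreducible mean matrices. In the primitive case the limit lives on
a ray. For continuous-time processes conditioned on survival, Athreya and Ney \cite{AN74} showed that
linear functionals vanishing on this ray have mixed normal limits on the scale $\sqrt n$.

Foster and Ney \cite{FN} obtained limit laws for decomposable processes whose classes are all
critical and form a chain. Barczy, Bezd\'any and Pap \cite{BBP}, whose paper is our starting point,
treated all critical decomposable processes with two types and immigration. They left open the joint
behaviour of a critical and a subcritical coordinate. Barczy and Bezd\'any \cite{BB3,BBp} proved
functional limit theorems for triangular mean matrices with unit diagonal, most recently for any
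number of types under second order moment conditions.

The local theory of critical processes has been developed for a single type. Without immigration,
Kesten, Ney and Spitzer \cite{KNS} proved a local limit theorem under an $x^2\log x$ moment condition,
which Nagaev and Vakhtel \cite{NV} reduced to finite variance. With immigration, the theorem is due
to Mellein \cite{Mel}. Sharipov, Tarasov and Wachtel \cite{STW} recently proved it under finite
offspring variance and finite immigration mean. We are not aware of corresponding results for
several types.

Theorem \ref{T1} below has the moment assumptions of \cite{STW} and covers every critical mean
matrix. Theorems \ref{T3} and \ref{T4} are pointwise results for primitive processes. For $p=1$ they
give the local limit theorems of \cite{STW} and \cite{NV}. Theorem \ref{T5} shows that their moment
conditions must depend on the number of types, because a small population can reach a given large
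state in one step. Conditions that depend on the dimension are also familiar from multidimensional
renewal theory, see Stam \cite{Stam}.

The main tool is Lemma \ref{Lkey}, which assigns to each frequency a time scale on which the
characteristic function of a single family loses a definite amount of modulus. We combine it with two
known devices: conditioning on the families that survive, as in \cite{NV,STW}, and separating one
large summand, as in the Fuk--Nagaev inequalities.

Section \ref{S2} introduces the processes and the normalization. Section \ref{S3} contains the
results, and Section \ref{S4} compares them with the known ones for two and three types.
Section \ref{S5} collects estimates of characteristic functions. The proofs are given in Sections
\ref{S6}--\ref{S8}. Two appendices contain facts on moments and on primitive processes.

\section{Multi-type Galton-Watson processes with immigration}\label{S2}

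For real or complex vectors we write $|x|=\sum_i|x_i|$ and $x\cdot y=\sum_ix_iy_i$. If $y$ has
non-negative integer entries, then $x^y=\prod_ix_i^{y_i}$. For a symmetric matrix $V$, put
$V[x,y]=x\cdot Vy$ and $V[x]=V[x,x]$. The constants $C,c>0$ and $\rho\in(0,1)$ may change from line
to line.

Let $X_0=0$ and
\[
 X_k=\sum_{i=1}^p\sum_{j=1}^{X_{k-1,i}}\xi_{k,j,i}+\vare_k,\qquad k\in\NN,
\]
where the summands are independent $\ZZ_+^p$-valued random vectors, $\xi_{k,j,i}$ is a copy of the
offspring vector $\xi_i$, and $\vare_k$ is a copy of the immigration vector $\vare$.
Let $A=(a_{i',i})$ be the matrix with columns $\EE\xi_i$, and let $b=\EE\vare$. We always assume that
\begin{equation}\label{ass}
 \EE|\xi_i|^2<\infty\quad(1\le i\le p),\qquad \EE|\vare|<\infty,\qquad
 \text{$A$ has spectral radius $1$.}
\end{equation}
We also assume that every type occurs with positive probability.

Draw an edge from $i$ to $i'$ if $a_{i',i}>0$. A communicating class is \emph{critical} if its block
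in $A$ has spectral radius $1$. The \emph{level} $d_i$ of type $i$ is the largest number of critical
classes met by a path that starts in the support of $b$ and ends at $i$. Let $G=\{i:d_i\ge1\}$ be the
set of \emph{growing} types, and let $S$ be its complement. Subscripts $G$ and $S$ denote the
corresponding blocks. Levels do not decrease along edges, so $(X_{k,S})$ is a subcritical process
with immigration. We write $\mu$ for its stationary distribution.

Let $Z^\circ$ be the process without immigration on the types in $G$. Let $r$ be the least common
multiple of the periods of the critical classes, and put
\[
 Z_j=Z^\circ_{rj},\qquad B=A_G^r,\qquad V_i=\var_i(Z_1),\qquad \bn=\lceil n/r\rceil .
\]
The subscript $i$ in $\PP_i$, $\EE_i$ and $\var_i$ refers to one ancestor of type $i$.
The only eigenvalue of $B$ of modulus one is $1$. The critical classes of $B$ that consist of types
of level one are called \emph{root classes} and denoted by $R_1,\dots,R_q$. Their union is $R$.
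The block of $B$ on $R_\nu$ is primitive. Let $u_\nu$ and $v_\nu$ be its right and left Perron
vectors, extended by zero, with $u_\nu\cdot v_\nu=1$. In $Z$, only types in $R_\nu$ have children in
$R_\nu$. Hence the restriction of $Z$ to $R_\nu$ is itself a Galton-Watson process.

Let $L_{j,i}\subset\ZZ^G$ be the group generated by the differences of the possible values of $Z_j$
under $\PP_i$, and let $L$ be the group generated by all the $L_{j,i}$. Write $\cL$ for its linear
span and $g=\dim\cL$. We exclude the trivial case $g=0$, in which all growing types reproduce
deterministically. The process is \emph{non-degenerate} if $\cL=\RR^G$. For $p=1$ this means positive
offspring variance, and $L=\ZZ^G$ means that the offspring law has span one.

For $\theta\in\RR^G$, define the seminorms $N_n$ by
\[
 N_n(\theta)^2=\sum_{i\in G}n^{d_i}\sum_{j=0}^{n-1}V_i[(B^\top)^j\theta].
\]
For each $w\in\cL\setminus\{0\}$, the sequence $N_n(w)^2$ is asymptotic to a positive multiple of
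$n^{e(w)}$ for some $e(w)\in\NN$ (see Section \ref{S5}). Choose a basis $w_1,\dots,w_g$ of $\cL$ such
that each of the subspaces $\{0\}\cup\{w:e(w)\le k\}$ is spanned by basis vectors. Put
\[
 e_\ell=e(w_\ell),\qquad T_nx=\bigl(n^{-e_\ell/2}\,w_\ell\cdot x_G\bigr)_{\ell=1}^g,\qquad
 \Delta=\frac12\sum_{\ell=1}^ge_\ell .
\]
The lattice $T_nL\subset\RR^g$ has covolume $\Lambda n^{-\Delta}$ for a constant $\Lambda>0$.

\section{Local limit theorems}\label{S3}

We first describe the limit law. Put
\[
 \beta=\sum_{j=0}^{r-1}A_G^j\bigl(b_G+A_{G,S}(I-A_S)^{-1}b_S\bigr),\qquad
 \beta_\nu=v_\nu\cdot\beta,\qquad \sigma_\nu^2=\sum_iu_{\nu,i}V_i[v_\nu].
\]
Each critical class of level one is entered from $S$ or by immigration, so $\beta_\nu>0$.
For $s\in(0,1]$, let
\[
 a_\nu(s)=\lim_{n\to\infty}n\,T_nB^{\lfloor ns\rfloor}\sum_iu_{\nu,i}V_iv_\nu,\qquad
 K_\nu(s)=\lim_{n\to\infty}n\sum_iu_{\nu,i}\var_i(T_nZ_{\lfloor ns\rfloor}).
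\]
These limits exist and are polynomials in $s$. For each $t\in\RR^g$, the Riccati equation
\begin{equation}\label{Ric}
 \psi_\nu(s)=\frac12K_\nu(s)[t]+\int_0^s\Bigl(\ii\,t\cdot a_\nu(y)\,\psi_\nu(y)
 -\frac{\sigma_\nu^2}{2}\psi_\nu(y)^2\Bigr)\dd y,\qquad s\in[0,1],
\end{equation}
has a unique continuous solution (see Lemma \ref{Llim}). Set
\[
 \varphi(t)=\exp\Bigl\{-\sum_{\nu=1}^q\beta_\nu\int_0^1\psi_\nu(s)\dd s\Bigr\}.
\]

Let $\cG$ be the $\sigma$-algebra generated by the immigration vectors and by the offspring vectors
of all individuals with types in $S$. Given $\cG$, the vector $X_n$ lies in a single coset of $L$.
Let $U$ be uniformly distributed on a fundamental parallelepiped $\Pi\subset\cL$ of $L$,
independently of the process. Adding $U$ to $X_n$ spreads each point mass over its own lattice cell.

\begin{Thm}\label{T1}
Under \eqref{ass}, $\varphi$ is the characteristic function of a probability density $f$ on $\RR^g$.
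If $f_n$ is the conditional density of $T_\bn\bigl(X_n-\EE(X_n\mid\cG)+U\bigr)$ given $\cG$, then
\[
 \EE\int_{\RR^g}|f_n(z)-f(z)|\dd z\to0\qquad\text{as }n\to\infty .
\]
\end{Thm}

For non-degenerate processes the conditioning can be removed.

\begin{Cor}\label{C1}
Suppose that \eqref{ass} holds and the process is non-degenerate. Then Theorem \ref{T1} also holds
with $\EE X_n$ in place of $\EE(X_n\mid\cG)$, and
\[
 \sum_{x\in\ZZ^p}\Bigl|\PP(X_n=x)-\PP(X_n\in x+L)\int_{T_\bn(x-\EE X_n+\Pi)}f(z)\dd z\Bigr|\to0 .
\]
If $L=\ZZ^G$, then $\PP(X_n\in x+L)$ may be replaced by $\mu(x_S)$.
\end{Cor}

With more moments the approximation holds at each point.

\begin{Thm}\label{T2}
In the setting of Corollary \ref{C1}, suppose that the offspring and immigration distributions have
finite moments of order $q(\lfloor\Delta\rfloor+1)+1$. Then, for a suitable version of $f$ and every
$\delta>0$,
\[
 \PP(X_n=x)=\Lambda\,\bn^{-\Delta}\,\PP(X_n\in x+L)\,f\bigl(T_\bn(x-\EE X_n)\bigr)+o(n^{-\Delta}),
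\]
uniformly over $x\in\ZZ^p$ with $|T_\bn(x-\EE X_n)|\le1/\delta$ and $\min_\nu v_\nu\cdot x_G\ge\delta n$.
\end{Thm}

Now let $A$ be primitive and $L=\ZZ^p$. Then $S=\emptyset$ and $r=q=1$, and we drop the index $\nu$.
The matrix
\[
 \Gamma=\sum_{j=0}^\infty(A^j-uv^\top)\Bigl(\sum_iu_iV_i\Bigr)(A^j-uv^\top)^\top
\]
has kernel $\RR v$. For $x\in\RR^p$ with $y=v\cdot x>0$, put
\[
 \gamma(x)=\frac{(2\pi y)^{-(p-1)/2}}{\sqrt{\det(\Gamma+uu^\top)}}
 \exp\Bigl\{-\frac{1}{2y}(\Gamma+uu^\top)^{-1}[x-yu]\Bigr\}.
\]
Thus, if $y$ has density $\omega$ and, given $y$, a vector is normal with mean $yu$ and covariance
$y\Gamma$, then this vector has density $\omega(v\cdot x)\gamma(x)$.

\begin{Thm}\label{T3}
Suppose that \eqref{ass} holds, $A$ is primitive, $L=\ZZ^p$, and
\begin{equation}\label{tailX}
 \PP(|\vare|>y)+\max_i\PP(|\xi_i|>y)=O(y^{-(p+1)/2})\qquad\text{as }y\to\infty .
\end{equation}
Let $f_0$ be the gamma density with shape $2v\cdot b/\sigma^2$ and scale $\sigma^2/2$. Then, for every
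$\delta>0$, uniformly over $x\in\ZZ_+^p$ with $v\cdot x\ge\delta n$,
\[
 \PP(X_n=x)=\frac1nf_0\Bigl(\frac{v\cdot x}{n}\Bigr)\gamma(x)+o(n^{-(p+1)/2}).
\]
\end{Thm}

The next result is the theorem of Kesten, Ney and Spitzer for $p$ types.

\begin{Thm}\label{T4}
Let $Z$ be a critical primitive $p$-type Galton-Watson process with finite second moments and
$L=\ZZ^p$. Suppose that
\begin{equation}\label{tailZ}
 \max_i\PP(|\xi_i|>y)=o(y^{-(p-1)/2})\qquad\text{as }y\to\infty .
\end{equation}
Then, as $|x|\to\infty$ in $\ZZ_+^p$, uniformly in $n\in\NN$,
\[
 n^2\,\PP_i(Z_n=x)=\frac{4v_i}{\sigma^4}\exp\Bigl\{-\frac{2\,v\cdot x}{\sigma^2n}\Bigr\}\gamma(x)
 +o(|x|^{-(p-1)/2}).
\]
\end{Thm}

Finite second moments imply \eqref{tailX} for $p\le3$ and \eqref{tailZ} for $p\le5$. Beyond these
values the exponents are optimal.

\begin{Thm}\label{T5}
Among processes with finite second moments, Theorem \ref{T3} becomes false for every $p\ge4$ if
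$(p+1)/2$ in \eqref{tailX} is replaced by a smaller number. Theorem \ref{T4} becomes false for every
$p\ge6$ if $o$ in \eqref{tailZ} is replaced by $O$.
\end{Thm}

\begin{Rem}
Theorem \ref{T5} shows that, under \eqref{ass} alone, Corollary \ref{C1} cannot be made pointwise.
The moment order in Theorem \ref{T2} is not optimal, and we do not determine the optimal one for
decomposable processes. All our results concern a single generation.
\end{Rem}

\section{Comparison with earlier results for two and three types}\label{S4}

Let $p=2$, $a_{1,2}=0$ and $L=\ZZ^G$. In the five cases distinguished in \cite{BBP} one finds the
following exponents.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
case & $a_{1,1}$ & $a_{2,1}$ & $a_{2,2}$ & $G$ & $(e_\ell)$ & $\Delta$\\\hline
(1) & $1$ & $0$ & $1$ & $\{1,2\}$ & $(2,2)$ & $2$\\
(2) & $1$ & $>0$ & $1$ & $\{1,2\}$ & $(2,4)$ & $3$\\
(3) & $1$ & $0$ & $<1$ & $\{1\}$ & $(2)$ & $1$\\
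(4) & $1$ & $>0$ & $<1$ & $\{1,2\}$ & $(2,1)$ & $3/2$\\
(5) & $<1$ & $\ge0$ & $1$ & $\{2\}$ & $(2)$ & $1$\\\hline
\end{tabular}
\end{center}
In case (2), Corollary \ref{C1} is the local form of the limit theorem of Foster and Ney \cite{FN}.
Type 2 may be a deterministic counter, so the joint law of the population size and the total progeny
of a single-type process is included. In cases (3) and (5), the subcritical coordinate is
$\cG$-measurable. Hence the critical coordinate at time $n$ is asymptotically independent of the whole
path of the subcritical one. This answers the question of \cite{BBP} when the critical coordinate is
observed at one time.

In case (4), the limit in \cite{BBP} lies on a line. Take $w_1=(1,0)$ and $w_2=(-m,1)$, where
$m=a_{2,1}/(1-a_{2,2})$, and put $\Gamma_0=(V_1[w_2]+mV_2[w_2])/(1-a_{2,2}^2)$. Equation \eqref{Ric}
becomes $\psi'=-\frac12\sigma^2(\psi-\ii t_1)^2$ with $\psi(0)=\frac12\Gamma_0t_2^2$, and therefore
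\begin{equation}\label{gam}
 \varphi(t)=\ee^{-\ii\beta_1t_1}
 \Bigl(1+\frac{\sigma^2}{2}\Bigl(\frac{\Gamma_0t_2^2}{2}-\ii t_1\Bigr)\Bigr)^{-2\beta_1/\sigma^2}.
\end{equation}
So $(n^{-1}X_{n,1},\,n^{-1/2}w_2\cdot X_n)$ converges to $(Y,\sqrt{\Gamma_0Y}\,N)$, where $Y$ is gamma
distributed and $N$ is an independent standard normal variable.

The limits in \cite{BB3,BBp} can also be singular. Suppose that a critical type 1 produces two further
critical types at equal rates, that these do not produce each other, and that all three types branch.
Then $n^{-2}X_{n,2}$ and $n^{-2}X_{n,3}$ have the same limit. Here $e(1,0,0)=2$, $e(0,1,-1)=3$ and
$e(0,1,0)=4$. Thus the local scale is $n^{-9/2}$, whereas coordinatewise scaling would suggest $n^{-5}$.

\section{Preliminaries for the proofs: characteristic functions}\label{S5}

For $\theta\in\RR^G$, introduce the following vectors indexed by $i\in G$:
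\[
 \alpha_j=(B^\top)^j\theta=\bigl(\EE_i(\theta\cdot Z_j)\bigr)_i,\qquad
 H_j=\bigl(\var_i(\theta\cdot Z_j)\bigr)_i,\qquad
 F_j(\theta)=\bigl(\EE_i\ee^{\ii\theta\cdot Z_j}\bigr)_i .
\]
Write $V[x,y]=(V_i[x,y])_i$ and $\|h\|_n=\max_in^{d_i}|h_i|$. By Lemma \ref{LA1}(i),
\begin{equation}\label{bdd}
 \|(B^\top)^jh\|_n\le C\|h\|_n,\qquad j\le n .
\end{equation}
Conditioning on $Z_1$ gives $H_{j+1}=B^\top H_j+V[\alpha_j]$. Hence
\begin{equation}\label{H}
 H_j=\sum_{k<j}(B^\top)^{j-1-k}V[\alpha_k],\qquad \|H_j\|_n\le CN_n(\theta)^2\quad(j\le n).
\end{equation}
Keeping the terms $k<n$ and using Lemma \ref{LA1}(iii), we get, for large $n$ and all $\theta$,
\begin{equation}\label{Hlow}
 n\sum_{i\in R}H_{2n,i}\ge cN_n(\theta)^2 .
\end{equation}

Call a sequence \emph{regular} if it is a polynomial in $j$ plus $O(\rho^j)$. The entries of $B^j$ are
regular, and regularity is preserved by sums, products and convolutions. So $H_j$ and $N_j(\theta)^2$
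are regular. If $\theta\in\cL\setminus\{0\}$, then $H_j\ne0$ for some $j$, and so
$N_n(\theta)^2\ge cn$ for large $n$. This justifies the definition of $e(\theta)$.

\begin{Lem}\label{Lnorm}
There are matrix polynomials $P_i$ and matrices $\widetilde P_{i,j}=O(\rho^j)$ such that, for
$\theta=T_n^\top t$ and $j\le2n$,
\begin{equation}\label{prof}
 n^{(d_i+1)/2}V_i^{1/2}\alpha_j=P_i(j/n)t+\sqrt n\,\widetilde P_{i,j}t
 +O\bigl(|t|(n^{-1/2}+\rho^j)\bigr).
\end{equation}
Moreover, $c|t|\le N_n(T_n^\top t)\le C|t|$ for all large $n$ and all $t\in\RR^g$.
\end{Lem}

\begin{proof}
Consider the regular sequence $V_i^{1/2}(B^\top)^jw_\ell$. If it is not identically zero, then
$d_i\le e_\ell$. If its polynomial part has degree $k\ge0$, then $d_i+2k+1\le e_\ell$. Multiplying by
$n^{(d_i+1-e_\ell)/2}$ gives \eqref{prof}. Here column $\ell$ of $P_i(s)$ is a multiple of
$s^{(e_\ell-d_i-1)/2}$, and is zero unless this exponent lies in $\ZZ_+$. Column $\ell$ of
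$\widetilde P_{i,j}$ is zero unless $e_\ell=d_i$. Consequently
\[
 N_n(T_n^\top t)^2\to\sum_i\Bigl(\int_0^1|P_i(s)t|_2^2\dd s+\sum_{j\ge0}|\widetilde P_{i,j}t|_2^2\Bigr),
\]
where $|\cdot|_2$ is the Euclidean norm. Suppose that this quadratic form vanishes at $t$. Distinct
monomials are linearly independent, so for each $k$ it also vanishes at
$(t_\ell\mathbf 1_{\{e_\ell=k\}})_\ell$. Then $w=\sum_{e_\ell=k}t_\ell w_\ell$ satisfies
$N_n(w)^2=o(n^k)$, and the choice of the basis forces $w=0$. So the form is positive definite.
\end{proof}

\begin{Lem}\label{Lexp}
Fix $K>0$. For large $n$, all $j\le n$ and all $\theta$ with $N:=N_n(\theta)\le K$, we can write
$F_j(\theta)=\exp(\ii\alpha_j-h_j)$ coordinatewise, where $\|h_j\|_n\le CN^2$ and
\begin{equation}\label{exp}
 \Bigl\|h_j-\frac12H_j-\sum_{k<j}(B^\top)^{j-1-k}D_k\Bigr\|_n\to0,\qquad
 D_k:=\ii V[\alpha_k,h_k]-\frac12V[h_k],
\end{equation}
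uniformly in $j$ and $\theta$. Furthermore,
\begin{equation}\label{D}
 n^{d_i}\sum_{k<n}|D_{k,i}|\le Cn^{(1-d_i)/2}(N^3+N^4).
\end{equation}
The constants $C$ do not depend on $K$.
\end{Lem}

\begin{proof}
We have $|\ee^{-\ii\alpha_{j,i}}F_{j,i}(\theta)-1|\le H_{j,i}/2$, which is at most $1/2$ for large $n$
by \eqref{H}. The principal logarithm therefore defines $h_j$, with $|h_{j,i}|\le H_{j,i}$ and
$\operatorname{Re}h_{j,i}\ge0$. Children of type $i$ individuals have level at least $d_i$, so
$|V_i^{1/2}h_j|\le CN^2n^{-d_i}$. Also $\sum_{k<n}V_i[\alpha_k]\le N^2n^{-d_i}$. These two bounds and
the Cauchy--Schwarz inequality give \eqref{D}.

Put $z=\ii\alpha_j-h_j$ and $\bar Z=Z_1-\EE_iZ_1$. The branching property gives
\[
 \exp\bigl\{-h_{j+1,i}+(B^\top h_j)_i\bigr\}=\EE_i\ee^{z\cdot\bar Z}.
\]
For large $n$ we have $\operatorname{Re}(z\cdot\bar Z)\le1$. Moreover $|z\cdot\bar Z|\le s_{j,i}Y$, where
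$s_{j,i}=|V_i^{1/2}z|=O(n^{-1/2})$ and $Y$ is a fixed square integrable random variable. Thus the
right-hand side differs from $1+\frac12V_i[z]$ by at most
$C\,\EE\min(s_{j,i}^2Y^2,s_{j,i}^3Y^3)=o(s_{j,i}^2)$. Taking logarithms,
\[
 h_{j+1,i}=(B^\top h_j)_i+\tfrac12V_i[\alpha_j]+D_{j,i}+o(s_{j,i}^2).
\]
The sums $n^{d_i}\sum_{j<n}s_{j,i}^2$ are bounded. Iterating from $h_0=0$ and using \eqref{bdd} and
\eqref{H}, we obtain \eqref{exp}.
\end{proof}

\begin{Lem}\label{Llim}
The limits $a_\nu$ and $K_\nu$ exist and are polynomials. Equation \eqref{Ric} has a unique continuous
solution, and $|\psi_\nu|\le C|t|^2$. For fixed $t$ and $\theta=T_n^\top t$, uniformly in $j\le n$,
\begin{equation}\label{hlim}
 nh_j=\sum_\nu\psi_\nu(j/n)v_\nu+o(1)+O(\rho^j).
\end{equation}
\end{Lem}

\begin{proof}
The claim on $a_\nu$ follows from \eqref{prof}. The coordinates of $nh_j$ and $nH_j$ of level at least
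two are $O(1/n)$. By \eqref{D}, the corresponding coordinates of $D_k$ can be omitted in \eqref{exp}.
We therefore restrict all vectors to level one, and use $B_1$ and $\tilde u_\nu$ from Lemma
\ref{LA1}(ii).

Under $\PP_i$, the covariance of $w_\ell\cdot Z_j$ and $w_{\ell'}\cdot Z_j$ is regular in $j$. By
\eqref{H} it is $O(j^{(e_\ell+e_{\ell'})/2-1})$. So $K_\nu$ exists and is a polynomial, and
$nH_j=H(j/n)+o(1)+O(\rho^j)$ for a vector polynomial $H$. By \eqref{prof},
$nV[\alpha_j]=O(n^{-1}+\rho^j)$. The recursion for $H_j$ then gives $H=B_1^\top H$, and hence
$H(s)=\sum_\nu K_\nu(s)[t]\,v_\nu$. Define
\[
 \psi_{\nu,n}(s)=\frac12K_\nu(s)[t]+n\sum_{k<\lfloor ns\rfloor}\tilde u_\nu\cdot D_k .
\]
By \eqref{prof}, $n|D_k|\le C(n^{-1}+n^{-1/2}\rho^k)$. We may therefore replace the powers of
$B_1^\top$ in \eqref{exp} by their limit. This yields \eqref{hlim} with $\psi_{\nu,n}$ in place of
$\psi_\nu$.

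Substitute this into $D_k$, and note that $V_iv_\nu=0$ unless $i\in R_\nu$. We get
\[
 n^2\,\tilde u_\nu\cdot D_k=\ii\,t\cdot a_\nu(k/n)\,\psi_{\nu,n}(k/n)
 -\tfrac12\sigma_\nu^2\,\psi_{\nu,n}(k/n)^2+o(1)+O(\sqrt n\,\rho^k).
\]
So $\psi_{\nu,n}$ satisfies \eqref{Ric} up to a uniform $o(1)$. These functions are bounded and satisfy
$|\psi_{\nu,n}(s)-\psi_{\nu,n}(s')|\le C(|s-s'|+n^{-1/2})$. Thus every subsequence has a further
subsequence converging uniformly to a continuous solution. By Gronwall's lemma there is at most one
such solution. The bound on $\psi_\nu$ follows from $\|h_j\|_n\le C|t|^2$.
\end{proof}

Let $\cT\subset\cL$ be a closed fundamental parallelepiped, centred at $0$, of the lattice
$\{\theta\in\cL:\theta\cdot L\subset2\pi\ZZ\}$. For $\theta=\sum_\ell\theta_\ell w_\ell\ne0$ and
$t\in\RR^g$, put
\[
 \tau(\theta)=\min_\ell|\theta_\ell|^{-2/e_\ell},\qquad \langle t\rangle=\max_\ell|t_\ell|^{2/e_\ell}.
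\]
The function $\tau$ is bounded away from zero on $\cT$. Since $\{\langle t\rangle\le s\}$ has volume
$2^gs^\Delta$,
\begin{equation}\label{int}
 \tau(T_n^\top t)=\frac{n}{\langle t\rangle},\qquad
 \int_{\RR^g}\min(1,\langle t\rangle^{-k})\dd t<\infty\quad\text{for }k>\Delta .
\end{equation}

\begin{Lem}\label{Lkey}
There are $C,c>0$ with the following property. For every $\theta\in\cT\setminus\{0\}$ there are
$\nu$ and $1\le j\le C\tau(\theta)$ such that $|F_{j,i}(\theta)|\le\ee^{-c/\tau(\theta)}$ for all
$i\in R_\nu$.
\end{Lem}

\begin{proof}
By the branching property,
\begin{equation}\label{spread}
 1-|F_{j+m,i}(\theta)|\ge\PP_i(Z_{m,i'}\ge1)\bigl(1-|F_{j,i'}(\theta)|\bigr).
\end{equation}
For each $i'\in G$ there are $\nu$ and $m$ such that this probability is positive for all
$i\in R_\nu$. So it suffices to obtain the bound for a single type.

Let $\tau=\tau(\theta)$ be large, let $\delta\in(0,1)$, and write $\theta=T_n^\top t$ with
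$n=\lfloor\delta\tau\rfloor$. Then $\delta/2\le\langle t\rangle\le\delta$. By Lemma \ref{Lnorm}, both
$N_n(\theta)$ and $N_{2n}(\theta)$ are comparable to $|t|$. Apply Lemma \ref{Lexp} with $2n$ in place of
$n$, together with \eqref{Hlow}. This gives
\[
 n\sum_{i\in R}\operatorname{Re}h_{2n,i}\ge c|t|^2-C|t|^3-o(1)\qquad\text{as }\tau\to\infty,
\]
where $c$ and $C$ do not depend on $\delta$. Fix $\delta$ so small that $C|t|\le c/2$. Since $|t|$ is
bounded away from zero, the bound follows for some $i\in R$ whenever $\tau>\tau_0$, for a suitable
$\tau_0$.

The remaining $\theta$ form a compact set on which $\theta\cdot L\not\subset2\pi\ZZ$. For each of them,
the definition of $L$ gives $j$ and $i$ with $|F_{j,i}(\theta)|<1$. Continuity and a finite covering
complete the proof.
\end{proof}

\section{Proofs of Theorem \ref{T1} and Corollary \ref{C1}}\label{S6}

A \emph{family} of age $j$ with founder of type $i$ is a copy of $Z_j$ under $\PP_i$. We begin with
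non-random numbers of founders.

\begin{Lem}\label{Ldet}
Let $\zeta_{n,j}\in\ZZ_+^G$, $0\le j<n$, be non-random. Suppose that
$n^{-1}\sum_{j<ns}\zeta_{n,j}\to s\beta$ for all $s\in[0,1]$, as $n\to\infty$ along some sequence.
Let $Y_n$ be a sum of independent families, of which $\zeta_{n,j,i}$ have age $j$ and founder of type
$i$. Then $\varphi$ is the characteristic function of a density $f$, and the density of
$T_n(Y_n-\EE Y_n+U)$ converges to $f$ in $L_1$.
\end{Lem}

\begin{proof}
The characteristic function of $T_n(Y_n-\EE Y_n)$ is $\exp(-\sum_j\zeta_{n,j}\cdot h_j)$. By Lemma
\ref{Llim} it converges to $\varphi(t)$, which is continuous at $0$. This gives weak convergence. As
$T_nU\to0$, it remains to show that the densities are relatively compact in $L_1$.

Fix an integer $k>\Delta$ and $\eta>0$. Say that a family with founder in $R_\nu$ is \emph{alive} if it
contains an individual with type in $R_\nu$. If $\sigma_\nu>0$, then by \eqref{JS} a family of age
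$m\ge1$ is alive with probability of order $1/m$. The expected number of such alive families of age at
least $\delta n$ is thus at least $c\log(1/\delta)$ for large $n$. Let $\Omega_n$ be the event that there
are at least $k$ of them for every $\nu$ with $\sigma_\nu>0$. By Chebyshev's inequality we can fix
$\delta$ such that $\PP(\Omega_n)\ge1-\eta$ for large $n$. We claim that
\begin{equation}\label{good}
 \bigl|\EE(\ee^{\ii\theta\cdot Y_n};\Omega_n)\bigr|\le C_\delta\bigl(\tau(\theta)/n\bigr)^k,
 \qquad\theta\in\cT\setminus\{0\}.
\end{equation}
Take $\nu$ and $j$ from Lemma \ref{Lkey}, and write $\tau=\tau(\theta)$. We may assume that
$j\le\delta n/2$, since otherwise \eqref{good} is trivial. Condition on which families are alive. The
families remain independent.

Suppose first that $\sigma_\nu>0$. Consider a family of age $m\ge\delta n$ with founder $i\in R_\nu$, and
let $N$ be the number of individuals of $Z_{m-j}$ with types in $R_\nu$. If $N=0$, the family is not
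alive. Given $Z_{m-j}$, its characteristic function has modulus at most $\ee^{-cN/\tau}$, and the
probability that it is not alive is at most $\ee^{-cN/j}$. Subtracting, and using $j\le C\tau$ and
\eqref{LapZ}, we get
\[
 \bigl|\EE_i(\ee^{\ii\theta\cdot Z_m};\text{alive})\bigr|\le2\,\EE_i(\ee^{-cN/\tau};N>0)\le C\tau/m^2 .
\]
So, given that it is alive, its characteristic function has modulus at most $C\tau/(\delta n)$. On
$\Omega_n$ there are $k$ such factors, and \eqref{good} follows.

Suppose next that $\sigma_\nu=0$. Then $v_\nu\cdot Z_m$ is constant, so $N\ge1$ always, and
$|F_{m,i}(\theta)|\le\ee^{-c/\tau}$ for $m\ge j$. There are at least $cn$ such families. They contribute
a factor of at most $\ee^{-cn/\tau}$, which again gives \eqref{good}.

For $z\in\RR^g$, put
\[
 \tilde f_n(z)=(2\pi)^{-g}\int_{\{T_n^\top t\in\cT\}}\ee^{-\ii t\cdot z}\,
 \EE\bigl(\ee^{\ii t\cdot T_n(Y_n-\EE Y_n)};\Omega_n\bigr)\dd t .
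\]
By \eqref{int} and \eqref{good}, these functions are uniformly bounded and equicontinuous. The vector
$T_n(Y_n-\EE Y_n)$ lies in one coset of $T_nL$. For $z$ in this coset, Fourier inversion shows that the
density of $T_n(Y_n-\EE Y_n+U)$ restricted to $\Omega_n$ equals $\tilde f_n(z)$ on the cell $z+T_n\Pi$.
The diameter of the cells tends to zero. By the Arzel\`a--Ascoli theorem and tightness, the restricted
densities are relatively compact in $L_1$. For large $n$ they are within $\eta$ of the full densities.
As $\eta$ is arbitrary, the full densities form a totally bounded set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
An \emph{arrival} is an individual of growing type that is an immigrant or has a parent with type in
$S$. Given $\cG$, the arrivals are known and start independent copies of $Z^\circ$. Every type in $G$
has a parent type in $G$. So, for all $i'\in G$ and $m\ge0$, there is $i\in G$ with
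$(A_G^m)_{i',i}>0$. This has two consequences. First, the possible values of $Z^\circ_j$ under
$\PP_{i'}$ differ by elements of $L$ for every $j$, so the coset $X_n+L$ is $\cG$-measurable. Second,
\begin{equation}\label{short}
 \var_{i'}(\alpha\cdot Z_j^\circ)\le C\sum_iV_i[\alpha],\qquad j<r,\quad\alpha\in\RR^G .
\end{equation}

For $0\le j<\bn$, let $\zeta_{n,j}$ count, by type, the individuals of generation $n-rj$ that are, or
descend from, arrivals of the generations in $(n-rj-r,\,n-rj]$. Extend the immigration to all integer
times. The corresponding counts for generation $m$ then form a stationary sequence $\tilde\zeta_m$ with
mean $\beta$. This sequence is a factor of the i.i.d.\ sequence of immigrants together with their family
trees, so $(\tilde\zeta_{rm})$ is ergodic. We have $\zeta_{n,j}\le\tilde\zeta_{n-rj}$, and
$\EE\zeta_{n,j}\to\beta$ as $n-rj\to\infty$. By the ergodic theorem,
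\begin{equation}\label{LLN}
 \EE\Bigl|\bn^{-1}\sum_{j<\bn s}\zeta_{n,j}-s\beta\Bigr|\to0,\qquad s\in[0,1].
\end{equation}

Let $\cG_n$ be generated by $\cG$ and the $\zeta_{n,j}$. Given $\cG_n$, the vector $X_{n,G}$ is a sum of
independent families as in Lemma \ref{Ldet}, with $\bn$ in place of $n$. By \eqref{LLN} and monotonicity
in $s$, every subsequence has a further subsequence along which the hypothesis of that lemma holds
almost surely. This proves the theorem with $\cG_n$ in place of $\cG$.

For $\theta=T_\bn^\top t$, we have $\theta\cdot\EE(X_{n,G}\mid\cG_n)=\sum_j\alpha_j\cdot\zeta_{n,j}$.
Given $\cG$, this is a sum of independent terms, one for each arrival. The mean number of arrivals per
generation is bounded. By \eqref{short}, the expected conditional variance is therefore at most
$C\sum_{j<\bn}\sum_iV_i[\alpha_j]=O(1/n)$. So $T_\bn\bigl(\EE(X_n\mid\cG_n)-\EE(X_n\mid\cG)\bigr)\to0$ in
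probability. Translation is continuous in $L_1$, so we may change the centring. Taking conditional
expectations given $\cG$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
By non-degeneracy there is $J$ such that the map $\alpha\mapsto(V_i^{1/2}(B^\top)^j\alpha)_{i\in G,\,j<J}$
is injective. Apply a left inverse to \eqref{prof}. For $\theta=T_\bn^\top t$ this gives
\[
 \bn\alpha_j=P(j/\bn)+O(n^{-1/2}+\sqrt n\,\rho^j),\qquad j<\bn,
\]
with a vector polynomial $P$. By \eqref{LLN} and the boundedness of $\EE\zeta_{n,j}$, we get
$\sum_j\alpha_j\cdot(\zeta_{n,j}-\EE\zeta_{n,j})\to0$ in $L_1$. So the centring may be changed to
$\EE X_n$, whether we condition on $\cG_n$ or on $\cG$.

The cells $T_\bn(x-\EE X_n+\Pi)$, $x\in X_n+L$, tile $\RR^g$. The integral of the conditional density over
the cell of $x$ is $\PP(X_n=x\mid\cG)$. Summing over the cells and taking expectations gives the second
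claim. For the last one, $X_{n,S}$ is bounded by its stationary version, and the difference has mean
tending to zero. So its law converges to $\mu$ in total variation.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S7}

Let $k=\lfloor\Delta\rfloor+1$ and $\Psi_n(x)=\prod_\nu(v_\nu\cdot x_G/\bn)^k$. Put
\[
 \Phi_n(t)=\EE\bigl(\Psi_n(X_n)\,\ee^{\ii t\cdot T_\bn(X_n-\EE X_n)}\bigm|\cG_n\bigr).
\]
By Lemma \ref{LA2}, the moments of order $qk+1$ of $v_\nu\cdot X_{n,G}/\bn$ are bounded. So the variables
$\Psi_n(X_n)$ are uniformly integrable. We have $e(v_\nu)=2$ and $v_\nu\cdot\EE X_{n,G}/\bn\to\beta_\nu$.
Hence $v_\nu\cdot x_G/\bn$ is an affine function of $z=T_\bn(x-\EE X_n)$ with convergent coefficients.
As a function of $z$, therefore, $\Psi_n$ converges locally uniformly to a polynomial $\Psi$. By Section
\ref{S6}, for each $t$,
\begin{equation}\label{Phi1}
 \EE\Bigl|\Phi_n(t)-\int\ee^{\ii t\cdot z}\Psi(z)f(z)\dd z\Bigr|\to0 .
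\end{equation}

Next we show that
\begin{equation}\label{Phi2}
 \EE|\Phi_n(t)|\le C\min(1,\langle t\rangle^{-k})\qquad\text{if }\theta=T_\bn^\top t\in\cT .
\end{equation}
Take $\nu$ and $j$ from Lemma \ref{Lkey}, and write $\tau=\tau(\theta)$. We may assume that $j<\bn$.
Condition also on generation $n-rj$, and let $N$ be the number of its individuals with types in $R_\nu$.
Then $X_{n,G}$ is a sum of independent families: those of age $j$ founded by this generation, and
$N'=\sum_{m<j}|\zeta_{n,m}|$ younger ones.

The factor $(v_\nu\cdot X_{n,G})^k$ depends only on the families with founder in $R_\nu$, and the other
factors of $\Psi_n(X_n)$ depend only on the other families. Expand this $k$th power. Each term involves at
most $k$ families, and the remaining families of age $j$ with founder in $R_\nu$ contribute a factor of
modulus at most $\ee^{-c(N-k)/\tau}$. By Lemma \ref{LA2}, the families with founder in $R_\nu$ contribute
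in total at most
\[
 C(N+N'+j)^k\ee^{-cN/\tau}\le C(N'+\tau)^k .
\]
H\"older's inequality and Lemma \ref{LA2} now give $\EE|\Phi_n(t)|\le C(\tau/\bn)^k$, which is
\eqref{Phi2}.

By \eqref{int}, \eqref{Phi1} and \eqref{Phi2}, the function $\Psi f$ has an integrable Fourier transform.
We choose $f$ so that $\Psi f$ agrees with its bounded continuous version wherever $\Psi\ne0$. Fourier
inversion on the coset $X_n+L$ gives
\[
 \Psi_n(x)\PP(X_n=x\mid\cG_n)=\mathbf 1_{\{X_n\in x+L\}}\frac{\Lambda\bn^{-\Delta}}{(2\pi)^g}
 \int_{\{T_\bn^\top t\in\cT\}}\ee^{-\ii t\cdot z}\Phi_n(t)\dd t .
\]
Take expectations and use dominated convergence. In the stated range of $x$, the value $\Psi_n(x)$ is
bounded away from zero and $\Psi_n(x)-\Psi(z)\to0$ uniformly. Dividing by $\Psi_n(x)$ proves the
theorem. \qed

\section{Proofs of Theorems \ref{T3}, \ref{T4} and \ref{T5}}\label{S8}

We prove the first two theorems together. Let $Y$ stand for $X$, or for $Z$ under $\PP_i$.
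\begin{itemize}
\item If $Y=Z$, let $\cA_m=\{Z_m\ne0\}$, $a=1$ and $M(m,h)=h/m^2$.
\item If $Y=X$, let $\cA_m$ be the sure event, take $a\in(0,1)$ from \eqref{LapX}, and let
$M(m,h)=(h/m)^a$.
\end{itemize}
By Lemma \ref{LB1}, for $m\in\NN$ and $h$ bounded away from zero,
\begin{equation}\label{Lap}
 \EE(\ee^{-v\cdot Y_m/h};\cA_m)\le CM(m,h).
\end{equation}
We have $L_{j,i'}\subset L_{j+m,i}$ whenever $(A^m)_{i',i}>0$. So there is $J$ with $L_{J,i}=\ZZ^p$ for
all $i$, and then
\begin{equation}\label{aper}
 \max_i|F_{J,i}(\theta)|\le\ee^{-c|\theta|^2},\qquad\theta\in\cT=[-\pi,\pi]^p .
\end{equation}

It suffices to consider sequences of pairs $(n,x)$ with $k:=v\cdot x\to\infty$ and
$k/n\to\kappa\in[0,\infty]$. If $Y=X$, then also $n\to\infty$ and $\kappa\ge\delta$. For bounded $n$,
Theorem \ref{T4} follows from Lemma \ref{LB2}(ii), so we assume $n>2J$. Put $m=n-J$, $M=M(n,k)$ and
\[
 \omega(y)=4v_i\sigma^{-4}\ee^{-2\kappa y/\sigma^2}\quad\text{if }Y=Z,\qquad
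 \omega(y)=\kappa^{1-a}f_0(\kappa y)\quad\text{if }Y=X,
\]
with $\omega=0$ if $\kappa=\infty$. Let $z=u+(x-ku)/\sqrt k$, so that $v\cdot z=1$ and
$\gamma(z)=k^{(p-1)/2}\gamma(x)$. Both theorems follow from
\begin{equation}\label{goal}
 M^{-1}k^{(p+1)/2}\,\PP(Y_n=x)-\omega(1)\gamma(z)\to0 .
\end{equation}
Fix $\eta\in(0,1/4)$ and a smooth function $0\le\chi\le1$ with compact support in $(0,\infty)$ that
equals $1$ on $[\eta,2]$. Put
\[
 \Phi(\theta)=M^{-1}\EE\bigl(\chi(v\cdot Y_m/k)\,\ee^{\ii\theta\cdot Y_n}\bigr).
\]
Write $t\in\RR^p$ as $t=t_0v+t'$ with $t'\cdot u=0$, and substitute $\theta=t_0v/k+t'/\sqrt k$. This
substitution has Jacobian $k^{-(p+1)/2}$, and $\theta\cdot x=t\cdot z$.

\smallskip\noindent\emph{Step 1: an integrable bound.} We show that, for $\theta\in\cT$,
\begin{equation}\label{dom}
 |\Phi(\theta)|\le C\min\bigl(\ee^{-c|t'|^2},\,|t_0|^{-1-a}\bigr).
\end{equation}
The right-hand side is integrable over $\RR^p$. The first bound follows by conditioning on $Y_m$ and using
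\eqref{Lap} and \eqref{aper}.

For the second, let $\tau=\tau(\theta)$. Here $e(w)=1$ if $w\cdot u=0$, and $e(w)=2$ otherwise, so
$\tau\le Ck/|t_0|$. Write $\chi(y)=y\int\hat\chi(\lambda)\ee^{(\ii\lambda-1)y}\dd\lambda$ with $\hat\chi$
rapidly decreasing. Let $s$ be the vector with coordinates
$\ee^{(\ii\lambda-1)v_{i'}/k}F_{J,i'}(\theta)$. Then
\[
 |\Phi(\theta)|\le\frac1{kM}\int|\hat\chi(\lambda)|\,\bigl|\EE\bigl((v\cdot Y_m)s^{Y_m}\bigr)\bigr|
 \dd\lambda .
\]
Since $\tau M(n,\tau)=kM(\tau/k)^{1+a}$, it is enough to prove
\begin{equation}\label{der}
 \bigl|\EE\bigl((v\cdot Y_m)s^{Y_m}\bigr)\bigr|\le C(1+|\lambda|)^2\,\tau M(n,\tau).
\end{equation}
By \eqref{Lap}, the left-hand side is at most $CkM$. So we may assume that
$(1+|\lambda|)\tau\le c_0k$ for a small constant $c_0$.

By Lemma \ref{Lkey} and \eqref{spread}, there is $j\le C\tau$ with $|F_{j+J,i'}(\theta)|\le\ee^{-c/\tau}$
for all $i'$. The quantity $\EE_{i'}s^{Z_j}$ differs from $F_{j+J,i'}(\theta)$ by at most
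$(1+|\lambda|)v_{i'}/k$. So it satisfies the same bound with a smaller $c$. If $j\le m/2$, condition on
$Y_{m-j}$. This bounds the left-hand side of \eqref{der} by
\[
 C\,\EE\bigl((v\cdot Y_{m-j}+j)\,\ee^{-c|Y_{m-j}|/\tau};\cA_{m-j}\bigr)\le C\tau M(n,\tau).
\]
If $j>m/2$, then $\tau\ge cn$, and we use $\EE(v\cdot Y_m)\le CnM(n,n)$. This proves \eqref{der}.

\smallskip\noindent\emph{Step 2: the limit of $\Phi$.} We show that, for fixed $t$,
\begin{equation}\label{ptw}
 \Phi(\theta)\to\int_0^\infty\chi(y)\,\omega(y)\exp\{\ii yt_0-\tfrac12y\Gamma[t]\}\dd y .
\end{equation}
If $\kappa=\infty$, this follows from Markov's inequality, since $\EE|Z_m|^2\le Cn$ and
$\EE|X_m|\le Cn$. So let $\kappa<\infty$, and put $j=\lceil\log^2k\rceil$.

First, for $\operatorname{Re}\zeta>0$ and any non-random complex vector $o(1)$,
\begin{equation}\label{Laplim}
 M^{-1}\EE\bigl(\ee^{-(\zeta v+o(1))\cdot Y_{m-j}/k};\cA_{m-j}\bigr)
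 \to\int_0^\infty\ee^{-\zeta y}\omega(y)\dd y .
\end{equation}
Indeed, by \eqref{Lap} the $o(1)$ term does not affect the limit, and by Vitali's theorem it is enough to
take $\zeta$ real. If $Y=X$, apply Corollary \ref{C1} with $w_1=v$. The computation \eqref{gam} with
$t_2=0$ shows that $v\cdot X_n/n$ has limit density $f_0$, which gives \eqref{Laplim}. If $Y=Z$, let
$l=\lfloor2k/(\sigma^2\zeta)\rfloor$. In the notation of Appendix \ref{SB},
$1-Q_l=\exp\{-(\zeta v+o(1))/k\}$, and \eqref{dQ} gives
\[
 \EE_i\bigl((1-Q_l)^{Z_{m-j}};\cA_{m-j}\bigr)=Q_{m-j,i}-Q_{m-j+l,i}\sim\frac{2v_il}{\sigma^2n(n+l)} .
\]
After division by $M$ this tends to $4v_i\sigma^{-4}/(\zeta+2\kappa/\sigma^2)$, as required.

Next, apply Lemma \ref{Lexp} with $\lceil k\rceil$ in place of $n$. We have
$\alpha_{j+J}=t_0v/k+o(1/k)$ and $H_{j+J}=\Gamma[t]v/k+o(1/k)$, and all the vectors $D_l$ are
$O(k^{-3/2})$. Since $\EE|Z_j|^2\le Cj$, for $\lambda>0$ we get
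\[
 \EE_{i'}\bigl(\ee^{-\lambda v\cdot Z_j/k+\ii\theta\cdot Z_{j+J}}\bigr)
 =F_{j+J,i'}(\theta)-\frac{\lambda v_{i'}}k+O(jk^{-3/2})=\ee^{-(\zeta v_{i'}+o(1))/k},
\]
where $\zeta=\lambda-\ii t_0+\frac12\Gamma[t]$. Now condition on $Y_{m-j}$. If $Y=X$, later immigrants
contribute a factor $1+O(jk^{-1/2})$. If $Y=Z$, then $\PP(\cA_{m-j}\setminus\cA_m)=O(j/n^2)=o(M)$. Hence
\eqref{Laplim} gives \eqref{ptw} with $\ee^{-\lambda y}$ in place of $\chi(y)$ and with the expectation
restricted to $\cA_m$. Finally, approximate $\ee^y\chi(y)$ uniformly by polynomials in $\ee^{-y}$, and
bound the error by \eqref{Lap}. This proves \eqref{ptw}.

The limit in \eqref{ptw} is the Fourier transform of the continuous function
$z\mapsto\chi(v\cdot z)\omega(v\cdot z)\gamma(z)$. By Fourier inversion and \eqref{dom},
\begin{equation}\label{main}
 M^{-1}k^{(p+1)/2}\,\EE\bigl(\chi(v\cdot Y_m/k);Y_n=x\bigr)-\omega(1)\gamma(z)\to0 .
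\end{equation}
The tail conditions were not used in Steps 1 and 2.

\smallskip\noindent\emph{Step 3: the remainder.} Given $Y_m=y$, the vector $Y_n$ is the sum of $|y|$
independent families of age $J$ and, if $Y=X$, an independent copy $X'$ of $X_J$.

If $v\cdot y>2k$, then $Y_n=x$ requires the families to have total $v$-weight below half of its mean. By
Chernoff's bound for non-negative summands with finite variances, this has probability at most
$\ee^{-cv\cdot y}$. By \eqref{Lap}, such $y$ contribute $O(M\ee^{-ck})$ to $\PP(Y_n=x)$.

It remains to consider $v\cdot y<\eta k$. By \eqref{Lap}, $\PP(v\cdot Y_m<\eta k,\,\cA_m)\le C\eta^aM$ for
large $k$. Here and below, $C$ does not depend on $\eta$. Call a summand \emph{large} if its $v$-weight
exceeds $k/(4p)$. By Lemma \ref{LB2}(i), the event that no summand is large contributes $O(Mk^{-2p})$. By
Lemma \ref{LB2}(ii), the event that $X'$ is large contributes at most $C\eta^aMk^{-(p+1)/2}$.

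Let $\Theta=\max_{i'}\PP_{i'}(v\cdot Z_J>k/(4p))$. By \eqref{aper} and Fourier inversion, a sum of $|y|-1$
families takes any given value with probability at most $C|y|^{-p/2}$. So the event that some family is
large contributes at most
\begin{equation}\label{big}
 C\,\Theta\;\EE\bigl(|Y_m|^{1-p/2};\,0<v\cdot Y_m<\eta k\bigr).
\end{equation}
We always have $\Theta=O(k^{-2})$, and Lemma \ref{LB2}(ii) transfers the tail conditions to $\Theta$.

If $Y=X$, then \eqref{big} is $O(Mk^{-3/2})$ for $p=1$, and at most $C\eta^aMk^{-(p+1)/2}$ for $p\ge2$.
If $Y=Z$, then \eqref{Lap} bounds the expectation in \eqref{big} by $Cn^{-2}\sum_hh^{2-p/2}$, where $h$
runs over the powers of $2$ in $[1,Ck]$. Hence \eqref{big} is $O(n^{-2}k^{-p/2}\log k)$ for $p\le4$, and
$O(n^{-2}\Theta)$ for $p\ge5$. Both are $o(n^{-2}k^{-(p-1)/2})=o(Mk^{-(p+1)/2})$.

Combining these bounds with \eqref{main} and letting $\eta\to0$, we obtain \eqref{goal}. \qed

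\begin{proof}[Proof of Theorem \ref{T5}]
Let $\alpha>2$ and $\mathbf 1=(1,\dots,1)$. Give all types the same offspring law. It has mass $c_1>0$ at
each unit vector, mass $c_22^{-\alpha j}>0$ at $2^j\mathbf 1$ for $j\in\NN$, and the remaining mass $c_0>0$
at $0$. Choose the constants so that $\EE|\xi_i|=1$. The process is critical and primitive, has finite
second moments, and \eqref{aper} holds with $J=1$. Let $n=2^j$ and $x=n\mathbf 1$.

For $p\ge4$, take any $\alpha\in(2,(p+1)/2)$. Let one individual of type 1 immigrate with probability
$\eta$, and none otherwise. By \eqref{JS},
$\PP(X_{n-2}=0)=\prod_{l<n-2}(1-\eta Q_{l,1})\ge cn^{-C\eta}$, where $C$ does not depend on $\eta\le1/2$.
Hence $\PP(X_n=x)\ge cn^{-\alpha-C\eta}$. For small $\eta$ this is not $O(n^{-(p+1)/2})$.

For $p\ge6$, take $\alpha=(p-1)/2$. By \eqref{dQ},
\[
 \EE_i\bigl(c_0^{|Z_{n-1}|};Z_{n-1}\ne0\bigr)=Q_{n-1,i}-Q_{n,i}\ge c/n^2 .
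\]
By \eqref{LapZ}, the part of this expectation with $|Z_{n-1}|>K$ is at most $Cc_0^{K/2}/n^2$. So
$\PP_i(0<|Z_{n-1}|\le K)\ge c/n^2$ for a suitable $K$, and
$\PP_i(Z_n=x,\,|Z_{n-1}|\le K)\ge cn^{-2-\alpha}$. For large $n$, the cutoff $\chi$ vanishes on this event.
By \eqref{main}, $n^2\PP_i(Z_n=x)$ therefore exceeds the main term in Theorem \ref{T4} by at least
$c|x|^{-(p-1)/2}$.
\end{proof}

\appendix
\vspace{5mm}
\noindent{\bf\Large Appendices}

\section{Moments}\label{SA}

The first lemma belongs to the standard theory of non-negative matrices, see Rothblum \cite{Rot}. We
include the short argument.

\begin{Lem}\label{LA1}
{\rm(i)} For $i,i'\in G$, we have $(B^j)_{i',i}\le C(1+j)^{d_{i'}-d_i}$, and this entry is zero if
$d_{i'}<d_i$.

{\rm(ii)} The block $B_1$ of $B$ on level one satisfies
$B_1^j=\sum_\nu\tilde u_\nu v_\nu^\top+O(\rho^j)$, where $\tilde u_\nu$ agrees with $u_\nu$ on $R$.

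{\rm(iii)} For $i'\in G$ and large $j$, we have $\sum_{i\in R}(B^j)_{i',i}\ge cj^{d_{i'}-1}$.
\end{Lem}

\begin{proof}
A critical class cannot be entered from another class of the same level. So the block of $B$ on any level
is block triangular. One diagonal block is a direct sum of primitive matrices of spectral radius $1$, and
the other has spectral radius less than $1$. The Perron--Frobenius theorem gives (ii), and shows that the
block of each level has bounded powers. A path from $i$ to $i'$ changes level at most $d_{i'}-d_i$ times.
Summing over the times of these changes gives (i).

For (iii), let $x_0$ be the sum of the right Perron vectors of the critical classes of $A$ of level one,
extended by zero. The sequence $x_j=A_G^jx_0$ is non-decreasing. Follow a path that attains $d_{i'}$,
starting from its first critical class, on which $x_j\ge c$. A lower bound $cj^d$ passes along each edge.
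When the path enters a new critical class, the scalar product of $x_j$ with the left Perron vector of that
class has increments at least $cj^d$. By irreducibility and monotonicity, all coordinates in this class are
then at least $cj^{d+1}$ for large $j$. This happens $d_{i'}-1$ times.
\end{proof}

\begin{Lem}\label{LA2}
Suppose that the offspring and immigration distributions have finite moments of integer order $K\ge2$.
Then $\sup_{n,j}\EE|\zeta_{n,j}|^K<\infty$. Moreover, if $Y$ is a sum of $N$ independent families of ages
at most $j\in\NN$, then $\EE(v_\nu\cdot Y)^k\le C(N+j)^k$ for $1\le k\le K$.
\end{Lem}

\begin{proof}
Choose a positive vector $w$ with $A_S^\top w\le\rho w$, and let $y_n$ be the $L_K$-norm of
$w\cdot X_{n,S}$. The Marcinkiewicz--Zygmund inequality gives $y_{n+1}\le\rho y_n+C\sqrt{y_n}+C$, so $(y_n)$
is bounded. The vector $\zeta_{n,j}$ is produced in at most $r$ steps from one generation of types in $S$
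and from the immigrants. Minkowski's inequality gives the first claim.

Put $W_j=v_\nu\cdot Z_j$. This is a martingale whose non-zero values are bounded away from zero. By the
Marcinkiewicz--Zygmund inequality, $\EE(|W_{j+1}-W_j|^l\mid Z_j)\le CW_j^{l/2}$ for $2\le l\le K$. The
binomial formula gives $\EE_iW_{j+1}^k\le\EE_iW_j^k+C\,\EE_iW_j^{k-1}$ for $k\ge2$. By induction on $k$,
$\EE_iW_j^k\le Cj^{k-1}$. Expanding the power, we get $\EE(v_\nu\cdot Y)^k\le C\sum_{l=1}^kN^lj^{k-l}$.
\end{proof}

\section{Primitive critical processes}\label{SB}

Let $Z$ be primitive and critical, with finite second moments and $\sigma^2>0$. Let $X$ have the same
offspring laws and non-zero immigration with finite mean. Put $Q_n=(\PP_i(Z_n\ne0))_i$. Joffe and Spitzer
\cite{JS} (see also \cite[Section V.5]{AN}) proved that
\begin{equation}\label{JS}
 nQ_n\to2v/\sigma^2 .
\end{equation}

\begin{Lem}\label{LB1}
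There is $a\in(0,1)$ such that, for $n\in\NN$ and $h\ge1$,
\begin{gather}
 n^2(Q_n-Q_{n+1})\to2v/\sigma^2,\label{dQ}\\
 \EE_i(\ee^{-v\cdot Z_n/h};Z_n\ne0)\le Ch/n^2,\label{LapZ}\\
 \EE\,\ee^{-v\cdot X_n/h}\le C(h/n)^a.\label{LapX}
\end{gather}
\end{Lem}

\begin{proof}
Let $\delta_n=Q_n-Q_{n+1}\ge0$. Expand $1-Q_{n+1,i}=\EE(1-Q_n)^{\xi_i}$ to second order and use \eqref{JS}.
This gives $n^2\,u\cdot\delta_n\to2/\sigma^2$. By the mean value theorem,
$\delta_{n+m}=((A^\top)^m+o(1))\delta_n$ for each fixed $m$. Since $(A^\top)^m\to vu^\top$, we get
\eqref{dQ}.

For $l=\lceil Ch\rceil$ we have $\ee^{-v/h}\le1-Q_l$ coordinatewise. So the left-hand side of \eqref{LapZ}
is at most $Q_{n,i}-Q_{n+l,i}\le Cl/n^2$.

By \eqref{JS} and \eqref{LapZ}, $\EE_i\ee^{-v\cdot Z_j/h}\le1-c/j$ for $j\ge Ch$. For such $j$, the
immigrants of generation $n-j$ contribute a factor of at most $1-c\,\PP(\vare\ne0)/j$ to the left-hand side
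of \eqref{LapX}. Multiplying these factors gives \eqref{LapX}.
\end{proof}

\begin{Lem}\label{LB2}
{\rm(i)} Let $W_1,\dots,W_N$ be independent and non-negative, with $\sum_l\EE W_l\le k/4$ and
$\sum_l\EE W_l^2\le Ck$. Then
$\PP\bigl(\sum_lW_l\ge3k/4,\ \max_lW_l\le k/(4p)\bigr)=O(k^{-2p})$.

{\rm(ii)} Fix $j$. Under \eqref{tailZ}, $\PP_i(|Z_j|>k)=o(k^{-(p-1)/2})$. Under \eqref{tailX}, both
$\PP_i(|Z_j|>k)$ and $\PP(|X_j|>k)$ are $O(k^{-(p+1)/2})$.
\end{Lem}

\begin{proof}
By Bennett's inequality \cite{Ben}, a sum of independent centred variables, each at most $h$ and with total
variance at most $s^2$, is at least $y$ with probability at most $(\ee s^2/(yh))^{y/h}$. Apply this to the
truncated and centred $W_l$, with $y=k/2$ and $h=k/(4p)$. This proves (i).

For $Y=X$ or $Y=Z$, part (i) gives
\[
 \PP(v\cdot Y_{j+1}\ge k)\le\PP\Bigl(v\cdot Y_j>\frac k4\Bigr)
 +\EE|Y_j|\max_i\PP\Bigl(v\cdot\xi_i>\frac k{4p}\Bigr)
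 +\PP\Bigl(v\cdot\vare>\frac k{4p}\Bigr)+O(k^{-2p}),
\]
where the term with $\vare$ is absent if $Y=Z$. Induction on $j$ proves (ii).
\end{proof}

\end{document}
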